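# A short proof of the Borwein–Vanderwerff theorem on Wijsman and slice convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borwein and Vanderwerff proved that Wijsman and slice convergence of closed convex sets in a Banach space are the same if and only if the dual norm is $w^*$-Kadec. We derive the difficult half of this theorem from the triangle inequality and the Hahn–Banach theorem, applied to the sublinear function $\|\cdot\|-f$. The argument works directly with nets in an arbitrary Banach space, and it does not use the convexity of the approximating sets. It also gives the companion theorem on Mosco convergence. As a by-product, for a Fréchet differentiable norm, Wijsman convergence to a bounded convex set implies slice convergence.

## 0. Introduction.

Throughout, $X$ is a real Banach space with a fixed norm, closed unit ball $B_X$ and unit sphere $S_X$. Subspaces are closed and carry the norm of $X$. The gap between two sets is $d(A,B)=\inf\{\|a-b\|:a\in A,\ b\in B\}$, with $\inf\emptyset=\infty$, and $d(x,A)$ stands for $d(\{x\},A)$.

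Given a net of closed convex sets $C_\alpha$ and a closed convex set $C$, consider the condition
$$d(W,C_\alpha)\to d(W,C).$$
It defines *Wijsman convergence* when required for all singletons $W$, *weak compact gap convergence* when required for all weakly compact convex $W$, and *slice convergence* when required for all closed bounded convex $W$. Each of the last two notions implies the one before it. *Mosco convergence* consists of two requirements.

M(i) $d(x,C_\alpha)\to0$ for every $x\in C$.

M(ii) Whenever points $x_\beta\in C_{\alpha_\beta}$, chosen along a subnet, lie in a weakly compact set and converge weakly, their limit belongs to $C$.

Call $f\in S_{X^*}$ a *Kadec point for* a bounded set $W\subset X$ if every net in $B_{X^*}$ that converges weak\* to $f$ does so uniformly on $W$. The dual norm is *$w^*$-Kadec* if every $f\in S_{X^*}$ is a Kadec point for every bounded set. It is *$w^*$-$\tau$-Kadec* if the same holds for every weakly compact set; here $\tau$ is the Mackey topology. A net in $B_{X^*}$ with weak\* limit in $S_{X^*}$ has norms tending to $1$, by lower semicontinuity. After normalization, these are therefore the definitions used in [BV].

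Wijsman, Mosco and slice convergence go back to [W], [M] and [Be3]. Borwein and Fitzpatrick [BF] showed that the first two agree exactly in reflexive spaces whose dual norm is Kadec; see also [Be2]. Answering a question of Beer and Borwein [BB], Borwein and Vanderwerff proved that Wijsman and slice convergence agree exactly when the dual norm is $w^*$-Kadec ([BV, Theorem 3.2]).

Theirs is the only proof of the general case that we know of. Working first with a sequence in a separable space, they exhaust a hyperplane by compact sets, form a diagonal sequence of separating functionals and identify its weak\* limit. They then apply a criterion of Attouch and Beer [AB], which they obtain from the Bishop–Phelps theorem. A separable reduction for nets of sets ([BV, Theorem 2.2]) gives the general case. The proof below needs none of these steps. What it keeps from their argument is the use of separation together with the uniform convergence of distance functions on compact sets.

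Section 1 concerns dual Kadec norms. Its main point is Lemma 1.2: if $f$ is a Kadec point for $W$, then each point of $W$ can be joined to one fixed compact set by a vector that $f$ almost norms. The closest earlier work we know is that of Chen and Lin [CL], who described weak\* points of continuity of the dual ball by separation with finitely many balls. They also introduced such points relative to a family of bounded sets. Their work is continued in [BS1, BS2], where one also finds the device of dilating the finite set that defines a weak\* neighbourhood. Lemma 1.2 is a variant of these ball separation results. Our contribution is its short direct proof and its application to set convergence.

Section 2 gives an estimate for gaps and a test using kernels of functionals. Section 3 deduces the theorem and its Mosco counterpart. The two auxiliary results, Propositions 1.1 and 2.2, are essentially known, and we prove them so that nothing rests on [BV].

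Besides Alaoglu's theorem and Hahn–Banach extension, the proof of the main theorem uses only the following case of the Mazur–Orlicz theorem [MO]. *If $p:X\to[0,\infty)$ is continuous and sublinear and $A\subset X$ is nonempty and convex, then some $h\in X^*$ satisfies*
$$h\le p\qquad\text{and}\qquad\inf_A h=\inf_A p.\tag{0.1}$$
This is a form of the separation theorem. If $m=\inf_Ap$ is zero, take $h=0$. Otherwise separate $A$ from the open convex set $\{p<m\}$, which contains $0$, and scale $h$ so that $h<m$ on that set and $h\ge m$ on $A$. Then $h\le p$ by homogeneity.

## 1. Two facts about dual Kadec norms.

The first fact is contained in [BV, Proposition 1.1]. Part (a) is proved as it is there, and part (b) by a shortened form of the same construction.

**Proposition 1.1.** *(a) If the norm of $X^*$ is $w^*$-Kadec ($w^*$-$\tau$-Kadec), then so is the norm of $Y^*$ for every subspace $Y$ of $X$.*

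*(b) If the norm of $X^*$ is not $w^*$-Kadec ($w^*$-$\tau$-Kadec), then for some separable subspace $Y$ there is a sequence in $B_{Y^*}$ that converges to a point of $S_{Y^*}$ weak\* but not in norm (not in $\tau$).*

*Proof.* (a) Let $g_\alpha\in B_{Y^*}$ converge weak\* to $f\in S_{Y^*}$, and let $W\subset Y$ be bounded (weakly compact). Extend $g_\alpha$ to $G_\alpha\in B_{X^*}$. Every subnet of $(G_\alpha)$ has a weak\* convergent subnet. The limit of the latter extends $f$, so it has norm one and the convergence is uniform on $W$. Hence $g_\alpha\to f$ uniformly on $W$.

(b) There are $f\in S_{X^*}$, a bounded (weakly compact) set $W$ and $\epsilon>0$ such that every weak\* neighbourhood of $f$ contains some $g\in B_{X^*}$ with $\sup_W|g-f|>\epsilon$. Take $u_n\in B_X$ with $f(u_n)\to1$. Recursively choose $g_n\in B_{X^*}$ and $w_n\in W$ so that
$$|g_n-f|<1/n\ \text{ on }\ \{u_k,w_k:k<n\},\qquad|(g_n-f)(w_n)|>\epsilon.$$
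Let $Y$ be the closed span of all the $u_k$ and $w_k$. Then $\|f|_Y\|=1$, and the bounded sequence $(g_n)$ converges to $f$ pointwise on $Y$. It does not converge uniformly on the bounded (weakly compact) set $W\cap Y$. ∎

The second fact is the key to the proof.

**Lemma 1.2.** *Let $f\in S_{X^*}$ be a Kadec point for a bounded set $W$, and let $\epsilon>0$. There is a compact set $K\subset X$ such that for each $w\in W$ some $x\in K$ satisfies*
$$\|x-w\|<f(x-w)+\epsilon.\tag{1.1}$$

*Proof.* Choose $R>0$ with $W\subset RB_X$. By hypothesis, $\sup_W|g-f|<\epsilon$ for all $g\in B_{X^*}$ in some basic weak\* neighbourhood of $f$. Dilating the vectors that define this neighbourhood, we get a nonempty finite set $F\subset X$ such that
$$g\in B_{X^*}\ \text{ and }\ \max_F|g-f|\le2R\quad\Longrightarrow\quad\sup_W|g-f|<\epsilon.\tag{1.2}$$
Put $K=\operatorname{conv}(F\cup-F)$ and $p=\|\cdot\|-f$. The function $p$ is continuous, sublinear and nonnegative.

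Given $w\in W$, apply (0.1) with $A=K-w$ to obtain $h\le p$ with
$$\min_{x\in K}h(x-w)=\min_{x\in K}p(x-w)\ge0.$$
Since $f+h\le\|\cdot\|$, we have $f+h\in B_{X^*}$, and so $\|h\|\le2$. Thus $h\ge h(w)\ge-2R$ on $K$, and by symmetry $|h|\le2R$ on $K$. Now (1.2) with $g=f+h$ gives $|h(w)|<\epsilon$. Since $0\in K$,
$$\min_{x\in K}p(x-w)=\min_{x\in K}h(x-w)\le h(-w)<\epsilon.\qquad∎$$

## 2. Gaps and kernels under Wijsman convergence.

No set in the next proposition needs to be convex.

**Proposition 2.1.** *Let $C$ and $W$ be nonempty subsets of $X$, with $W$ bounded, and suppose that $d(x,C_\alpha)\to d(x,C)$ for all $x\in X$. Then:*

*(a) $\limsup_\alpha d(W,C_\alpha)\le d(W,C)$;*

*(b) $\liminf_\alpha d(W,C_\alpha)\ge\inf_Wf-\sup_Cf$ whenever $f\in S_{X^*}$ is a Kadec point for $W$.*

*Proof.* (a) For each $w\in W$ we have $d(W,C_\alpha)\le d(w,C_\alpha)\to d(w,C)$.

(b) We may assume that $s=\sup_Cf$ is finite. Note that $d(\cdot,C)\ge f-s$. Fix $\epsilon>0$ and take $K$ from Lemma 1.2. Distance functions are $1$-Lipschitz, so their convergence is uniform on $K$. Hence, for all large $\alpha$,
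$$d(x,C_\alpha)\ge f(x)-s-\epsilon\qquad\text{for every }x\in K.$$
For such $\alpha$ and any $w\in W$, choose $x\in K$ as in (1.1). Then
$$d(w,C_\alpha)\ge d(x,C_\alpha)-\|x-w\|\ge f(x)-s-f(x-w)-2\epsilon=f(w)-s-2\epsilon.$$
So $d(W,C_\alpha)\ge\inf_Wf-s-2\epsilon$ for all large $\alpha$. ∎

Testing the dual norm on level sets of functionals is an idea from [Be1] and [BF], used also in [BV, Proposition 2.3]. The computation is shortest for kernels.

**Proposition 2.2.** *Let $g_\alpha\in B_{X^*}$ converge weak\* to $f\in S_{X^*}$. Then $\ker g_\alpha$ converges Wijsman to $\ker f$. If it also converges slice (Mosco) to $\ker f$, then $g_\alpha\to f$ in norm (in $\tau$).*

*Proof.* The first assertion holds because $\|g_\alpha\|\to1$ and $d(x,\ker g)=|g(x)|/\|g\|$ for $g\ne0$.

Suppose that $g_\alpha$ does not converge to $f$ uniformly on some bounded (weakly compact) set $M$, which we may take to be symmetric. Along a subnet there are $x_\alpha\in M$ with $(g_\alpha-f)(x_\alpha)>2\epsilon$, for a fixed $\epsilon>0$. Choose $u$ with $f(u)=1$ and put
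$$z_\alpha=g_\alpha(x_\alpha)\,u-g_\alpha(u)\,x_\alpha\in\ker g_\alpha.$$
These vectors lie in some ball $rB_X$, and eventually
$$f(z_\alpha)=(g_\alpha-f)(x_\alpha)+\bigl(1-g_\alpha(u)\bigr)f(x_\alpha)\ge\epsilon.$$
Along the subnet, the set $W=\{z\in rB_X:f(z)\ge\epsilon\}$ therefore eventually meets $\ker g_\alpha$. Since $d(W,\ker f)\ge\epsilon$, slice convergence fails.

If $M$ is weakly compact, the $z_\alpha$ lie in the weakly compact set $[-t,t]u+[-t,t]M$ for some $t>0$. A further subnet then converges weakly to a point $z$ with $f(z)\ge\epsilon$, so M(ii) fails. ∎

## 3. Dual Kadec norms and the comparison of convergences.

We can now prove the main theorem. The equivalence of (a), (b) and (c) is [BV, Theorem 3.2].

**Theorem 3.1.** *The following conditions on a Banach space $X$ are equivalent.*

*(a) The norm of $X^*$ is $w^*$-Kadec.*

*(b) In each separable subspace of $X$, Wijsman and slice convergence agree for sequences.*

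*(c) In each subspace of $X$, Wijsman and slice convergence agree for nets.*

*(d) In $X$, Wijsman and slice convergence agree for nets.*

*Proof.* (a) ⇒ (c): By Proposition 1.1(a), it is enough to argue in $X$. Let $C_\alpha$ converge Wijsman to $C$, and let $W$ be nonempty, bounded and convex. We must show that $d(W,C_\alpha)\to d(W,C)$.

If $C=\emptyset$, then $d(W,C_\alpha)\ge d(0,C_\alpha)-\sup_{w\in W}\|w\|\to\infty$. If $d(W,C)=0$, Proposition 2.1(a) suffices. Otherwise (0.1), with $p=\|\cdot\|$ and $A=W-C$, gives $f\in B_{X^*}$ such that
$$\inf_Wf-\sup_Cf=d(W,C)>0.$$
The left side is at most $\|f\|\,d(W,C)$, so $\|f\|=1$. By hypothesis $f$ is a Kadec point for $W$, and Proposition 2.1 gives $d(W,C_\alpha)\to d(W,C)$.

Conditions (b) and (d) are special cases of (c). Proposition 2.2 gives (d) ⇒ (a). Finally, if (a) fails, apply Proposition 2.2 in $Y$ to the sequence from Proposition 1.1(b). Its kernels converge Wijsman but not slice in the separable subspace $Y$, so (b) fails. ∎

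Restricting $W$ to weakly compact sets gives [BV, Theorem 3.5].

**Theorem 3.2.** *The following conditions on a Banach space $X$ are equivalent.*

*(a) The norm of $X^*$ is $w^*$-$\tau$-Kadec.*

*(b) In each subspace of $X$, Wijsman and weak compact gap convergence agree for nets.*

*(c) Every Wijsman convergent net of closed convex subsets of $X$ converges Mosco to the same limit.*

*(d) In each separable subspace $Y$ of $X$, Wijsman convergence of level sets $f_n^{-1}(a)$ to $f^{-1}(a)$, where $f_n,f\in Y^*$ and $a\in\mathbb R$, implies their Mosco convergence.*

*Proof.* The proof of (a) ⇒ (c) in Theorem 3.1, with $W$ weakly compact, gives (a) ⇒ (b).

For (b) ⇒ (c) and (b) ⇒ (d), we check as in [BV] that weak compact gap convergence implies Mosco convergence. Condition M(i) is immediate. Suppose that points $x_\beta$ as in M(ii) converge weakly to $x\notin C$. Choose a norm one functional $f$ and a number $t$ with $\sup_Cf<t<f(x)$, and let $W$ be the closed convex hull of $\{x_\beta:f(x_\beta)\ge t\}$. By Krein's theorem, the closed convex hull of a relatively weakly compact set is weakly compact, so $W$ is weakly compact. But $d(W,C)>0$, while $d(W,C_{\alpha_\beta})=0$ eventually, a contradiction.

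Proposition 2.2 gives (c) ⇒ (a), and together with Proposition 1.1(b) it gives (d) ⇒ (a). ∎

Proposition 2.1 involves one functional at a time, so for a bounded limit a dense set of Kadec points is enough. The next statement appears in [BV, Corollary 3.13] with the additional assumption that $X$ has the Radon–Nikodým property or that $C$ is weakly compact.

**Corollary 3.3.** *Let the norm of $X$ be Fréchet differentiable away from the origin. Then Wijsman convergence to a closed bounded convex set $C$ implies slice convergence to $C$.*

*Proof.* Let $f\in S_{X^*}$ attain its norm at $x\in S_X$. Šmulyan's criterion ([DGZ, Theorem I.1.4]) says that, by Fréchet differentiability at $x$, we have $\|g_\alpha-f\|\to0$ whenever $g_\alpha\in B_{X^*}$ and $g_\alpha(x)\to1$. So $f$ is a Kadec point for every bounded set. By the Bishop–Phelps theorem [BP], such functionals are norm dense in $S_{X^*}$.

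Let $W$ be nonempty, bounded and convex. As in Theorem 3.1, we may assume that $0<d(W,C)<\infty$. The function $f\mapsto\inf_Wf-\sup_Cf$ then takes the value $d(W,C)$ at a point of $S_{X^*}$, and it is norm continuous because $W$ and $C$ are bounded. It therefore takes values arbitrarily close to $d(W,C)$ at Kadec points for $W$, and Proposition 2.1 completes the proof. ∎

**Remark 3.4.** The sets $C_\alpha$ enter the proof of (a) ⇒ (c) in Theorem 3.1 only through their distance functions. Hence, if the dual norm is $w^*$-Kadec and $C$ is convex, pointwise convergence of $d(\cdot,C_\alpha)$ to $d(\cdot,C)$ gives $d(W,C_\alpha)\to d(W,C)$ for all bounded convex $W$, even when the $C_\alpha$ are arbitrary sets.

Lemma 1.2 relies on a weak\* neighbourhood of $f$. It therefore does not address the question, raised at the end of [BV], of whether the sequential $w^*$-Kadec property alone suffices for sequences of sets.
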